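\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{theoremA}{Theorem A}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\E{\mathbf E}
\def\PP{\mathbf P}
\def\En{\mathcal E}
\def\X{\mathcal X}
\def\e{\varepsilon}
\def\tr{\operatorname{tr}}
\def\Div{\operatorname{Div}}
\def\Law{\operatorname{Law}}
\def\Var{\operatorname{Var}}
\def\Sine{\mathrm{Sine}_\beta}
\begin{document}
\title[Random matrices with many fixed traces]
{Limit correlation functions for random matrix ensembles with many fixed traces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
G\"otze and Gordin proved bulk universality for Hermitian matrices with $\tr X^2$ fixed. We fix the traces of polynomials of a growing degree $m$, for every $\beta>0$ and every polynomial potential. If $m\le N^{1/2-\delta}$, the correlation functions converge uniformly to those of the $\Sine$ process for all low energy values of the traces, and the exponent $1/2$ is optimal. For typical values of the first $m$ traces they converge in $L^1$ if and only if $m=o(N)$.
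\end{abstract}
\maketitle

\section{Introduction and the statement of the results}

Let $\beta>0$, and let $V$ be a real polynomial of positive even degree with positive leading coefficient. The energy and the {\em excess energy} of $\lambda\in\R^N$ are
\[
H(\lambda)=N\sum_iV(\lambda_i)-\sum_{i\ne k}\log|\lambda_i-\lambda_k|,\qquad
\En(\lambda)=H(\lambda)-\min H .
\]
The probability measure $P_N$ with density proportional to $e^{-\beta H/2}$ is called the $\beta$-ensemble. For $\beta=1,2,4$ it describes the eigenvalues of an invariant ensemble of real symmetric, Hermitian or self-dual matrices. The GUE corresponds to $\beta=2$, $V(x)=x^2/2$. The limit distribution of the eigenvalues is the probability measure $\mu$ minimizing
\[
I(\mu)=\int V\,d\mu-\iint\log|x-y|\,d\mu(x)\,d\mu(y).
\]
It has compact support, and its density $\rho$ is the square root of the positive part of a polynomial \cite{DKM}.

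Let $1\le m\le N$, and let $q_1,\dots,q_d$ be linearly independent real polynomials of degree at most $m$ vanishing at $0$. All these data may depend on $N$, and $d=0$ is allowed. Set
\[
T(\lambda)=\Bigl(\sum_iq_1(\lambda_i),\dots,\sum_iq_d(\lambda_i)\Bigr).
\]
On the set of vectors with distinct coordinates $T$ is a submersion. Hence every level set carries the measure $\delta_0(T-a)\,d\lambda$, the surface measure divided by the Jacobian of $T$. The {\em fixed trace ensemble} is the probability measure
\[
P^a_N(d\lambda)=Z^{-1}e^{-\beta\En(\lambda)/2}\,\delta_0(T(\lambda)-a)\,d\lambda .
\]
It is the conditional law of $P_N$ given $T=a$. If $V-V(0)$ lies in the span of the $q_j$, the potential drops out. For $\beta=2$ we then obtain the Lebesgue measure on Hermitian matrices conditioned on $\tr q_j(X)=a_j$, $1\le j\le d$. For $n\le N-m$ the $n$-point correlation function is defined at every point by
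\begin{equation}\label{corr}
R^a_{n,N}(\lambda_1,\dots,\lambda_n)=\frac{N!}{(N-n)!\,Z}\int e^{-\beta\En/2}\delta_0(T-a)\,d\lambda_{n+1}\cdots d\lambda_N .
\end{equation}
Near a point $u$ with $\rho(u)>0$ we rescale it to
\[
r^a_n(t)=\frac1{(N\rho(u))^n}R^a_{n,N}\Bigl(u+\frac{t_1}{N\rho(u)},\dots,u+\frac{t_n}{N\rho(u)}\Bigr).
\]
Let $S_n^\beta$ be the $n$-point correlation function of the $\Sine$ process \cite{VV} of intensity one. In particular,
\[
S_n^2(t)=\det\Bigl(\frac{\sin\pi(t_i-t_j)}{\pi(t_i-t_j)}\Bigr)_{i,j=1}^n .
\]
G\"otze and Gordin \cite{GG} proved that $r_n^a\to S_n^2$, locally uniformly in $u\in(-2,2)$ and $t\in\R^n$, for the GUE with the single constraint $\tr X^2=N$. We ask how many traces can be fixed before this conclusion fails.

\begin{theorem}\label{t1}
Let $\delta\in(0,1]$. Assume that $a=T(\gamma)$ for some $\gamma\in\R^N$ with
\begin{equation}\label{hyp}
m^2\bigl(N+\En(\gamma)\bigr)\le N^{2-\delta}.
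\end{equation}
Then for every $n\ge1$, $A>0$ and every compact set $J\subset\{\rho>0\}$
\[
r_n^a(t)\longrightarrow S^\beta_n(t)\qquad(N\to\infty)
\]
uniformly in $u\in J$, in $t\in[-A,A]^n$, and in all constraints satisfying \eqref{hyp}. Here $S_n^\beta$ is taken in its continuous version, whose existence is part of the assertion.
\end{theorem}

\begin{corollary}\label{c1}
The conclusion of Theorem \ref{t1} holds if $q_1,\dots,q_d$ do not depend on $N$ and $a_j/N=\int q_j\,d\mu+O(N^{-c})$ for some $c>0$.
\end{corollary}

The theorem of \cite{GG} is the case $\beta=2$, $V=x^2/2$, $d=1$, $q_1=x^2$, $a=N$. The case $q_1=V-V(0)$ gives the generalized fixed trace ensembles of \cite{ACMV}.

A sample from $P_N$ has $\En\le N\log^2N$ with probability tending to one (Lemma \ref{rare}). For configurations $\gamma$ of this energy, Theorem \ref{t1} allows $m\le N^{1/2-\delta}$. The next result shows that this exponent, and also the exponent $2$ in \eqref{hyp}, cannot be increased.

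\begin{theorem}\label{t2}
Let $q_j=x^j$ for $1\le j\le m$, where $\log^2N\le m\le N$, and let $J\subset\{\rho>0\}$ be a compact interval of positive length. For large $N$ there is $\gamma\in\R^N$ with
\[
\En(\gamma)\le C\bigl(N+N^2/m^2\bigr)\log^3N
\]
such that no probability measure on $\{T=T(\gamma)\}$ has a one-point function bounded by $cN\log N$ on $J$. The constants $c,C>0$ depend only on $V$ and $J$.
\end{theorem}

Such values of the traces are exceptional. For typical values the threshold is $N$ instead of $\sqrt N$.

\begin{theorem}\label{t3}
Let $q_j=x^j$ for $1\le j\le m$, let $a$ be random with the law of $T$ under $P_N$, and fix $u$ with $\rho(u)>0$. Then
\begin{equation}\label{L1}
\E\int_{[-A,A]^n}\bigl|r_n^a(t)-S_n^\beta(t)\bigr|\,dt\longrightarrow0\quad\text{for all }n\text{ and }A
\end{equation}
if and only if $m=o(N)$. In that case the law under $P_N^a$ of the rescaled configuration in $[-A,A]$ converges to that of $\Sine$ in total variation, in probability.
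\end{theorem}

For $m>N-n$ the integral in \eqref{L1} is read as the total variation of the difference of the correlation measures. The theorems do not decide whether \eqref{L1} can be strengthened to uniform convergence. Nor do they cover an individually prescribed value, such as that of a minimizer of $H$, when $\sqrt N\le m=o(N)$.

The earlier rigorous results known to us concern the constraint on $\tr X^2$. G\"otze, Gordin and Levina \cite{GGL} treated the point $u=0$. Liu and Zhou \cite{LZ} obtained universality at zero and at the edge for $\beta=1,2,4$, and in the bulk for the bounded trace GUE. The density for general $\beta$ was studied in \cite{ZLQ}. Akemann and Vernizzi \cite{AV} gave heuristic arguments for one polynomial constraint. Smooth nondeterminantal perturbations of the density were handled by G\"otze and Venker \cite{GV}. For universality without constraints see \cite{BEY}.

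The proof in \cite{GG} inverts a Fourier transform in the value of the trace. We work on the level set itself: when an eigenvalue near $u$ is moved, distant eigenvalues are moved slightly so as to restore all the traces. Several other ingredients are borrowed. The expansion of the energy is a version of the splitting formula of \cite{SS}. Loop equations are used as in \cite{J}, and the way their moments yield a local law comes from Bourgade, Mody and Pain \cite{BMP}. The slow shift in Lemma \ref{mix} is in the spirit of \cite{FP}. The limit is identified by a uniqueness theorem of Chabredier and Lebl\'e \cite{CL}, stated in Section 2. The proofs are completed in Section 3.

\section{Integration by parts, the limit process and the sketch of the proofs}

We use the coordinates $x_i=N\rho(u)(\lambda_i-u)$ and write $\partial_i=\partial/\partial x_i$. The number of points $x_i$ in a set $I$ is $\#I$, and $\Delta$ is the Vandermonde determinant. Put
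\[
U(x)=NV\Bigl(u+\frac{x}{N\rho(u)}\Bigr),\qquad
\sigma(x)=\frac1{\rho(u)}\,\rho\Bigl(u+\frac{x}{N\rho(u)}\Bigr).
\]
There is $c_0=c_0(V,J)>0$ such that for $u\in J$ and $|x|\le2c_0N$
\begin{equation}\label{EL}
\tfrac12\le\sigma(x)\le2,\qquad|\sigma'(x)|\le \frac CN,\qquad
U'(x)=2\,\mathrm{p.v.}\!\int\frac{\sigma(y)\,dy}{x-y}.
\end{equation}
The last relation is the Euler--Lagrange equation for $\mu$.

For a vector field $v$ set $\Div v=\operatorname{div}v-\frac\beta2\,vH$. Let $[\xi](x,y)=(\xi(x)-\xi(y))/(x-y)$, with $[\xi](x,x)=\xi'(x)$. Then
\begin{equation}\label{div}
\begin{split}
\Div\sum_i\xi(x_i)\partial_i={}&\frac\beta2\Bigl(\sum_{i,k}[\xi](x_i,x_k)-\sum_i\xi(x_i)U'(x_i)\Bigr)\\
&+\Bigl(1-\frac\beta2\Bigr)\sum_i\xi'(x_i).
\end{split}
\end{equation}

\begin{lemma}\label{ibp}
Let $v=\sum_i\xi(x_i;x)\partial_i$, where $\xi(y;x)$ is a bounded $C^1$ function with bounded gradient which vanishes for large $|y|$. If $vT=0$, then $\int\Div v\,dP_N^a=0$.
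\end{lemma}
\begin{proof}
We may assume $\xi$ real. The flow $\Phi_\tau$ of $v$ exists for all times and preserves $T$. It keeps the coordinates distinct, since $|v(x_i-x_k)|\le C|x_i-x_k|$. For the same reason $\Div v$ is bounded. By change of variables, the pullback of $P^a_N$ under $\Phi_\tau$ has density $\exp\int_0^\tau(\Div v)\circ\Phi_s\,ds$ with respect to $P_N^a$. Differentiate its total mass at $\tau=0$.
\end{proof}

Cutting $[0,\tau]$ into short intervals, we also see that $\Phi_\tau$ changes $P_N^a$ by at most $\tau\int|\Div v|\,dP_N^a$ in total variation.

Next we describe the limit. For a point configuration on $\R$ and $L>0$ put $k_L=\#[-L,L]$. Let $\Gamma_L$ be the law of $k_L$ points in $[-L,L]$ with density proportional to
\begin{equation}\label{Gamma}
|\Delta(t)|^\beta\prod_jw_L(t_j),\qquad
w_L(t)=\lim_{R\to\infty}\prod_{L<|x_k|\le R}|1-t/x_k|^\beta .
\end{equation}

\begin{theoremA}[{\cite[Corollary 1.4]{CL}}]
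For every $\beta>0$, $\Sine$ is the only point process with the following two properties.
\begin{enumerate}
\item[(a)] $\E(\#I-|I|)^2\le C\log^2(2+|I|)$ for some $C$ and all intervals $I$ of length at least one.
\item[(b)] For every $L$, the conditional law of the points in $[-L,L]$, given $k_L$ and the points outside, is $\Gamma_L$.
\end{enumerate}
\end{theoremA}

By (a) and the Borel--Cantelli lemma, $\#[0,r]$ and $\#[-r,0]$ are almost surely $r+O(r^{2/3})$, so the product in \eqref{Gamma} converges. Property (b) is the system of DLR equations of \cite{DHLM}. In \cite{CL} it is written for bounded Borel sets and with a uniform background. That form follows from (b) by further conditioning, as the background drops out in the symmetric limit. For $\beta=2$ one may use the main theorem of \cite{KM} instead of Theorem A. Uniqueness among stationary processes of finite energy is due to Assiotis \cite{As}.

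The proof of Theorem \ref{t1} runs as follows. Polynomials of degree $m$ resolve distances of order $N/m$ in the coordinates $x_i$. Volume estimates on the level set show that $\En$ is hardly larger than $N+\En(\gamma)$. By \eqref{hyp}, the points are then evenly spread on a scale $\ell$ much smaller than $N/m$. Therefore the motion of a point near $0$ can be compensated, at negligible cost, by moving $2m$ distant blocks of length $2\ell$. The resulting vector fields are tangent to the level set. Integration by parts along them gives (a), and their flows give (b) in a pointwise form.

In Theorem \ref{t3} the ratio $N/m$ may grow arbitrarily slowly, and such blocks may be empty. There we compensate with $2m$ single points, chosen so that their displacements are summable uniformly in $m$.

\section{Proofs}

Throughout, $N$ is large. The constants $C,c>0$ may depend on $\beta,V,\delta,J,n,A$ and on the order of a moment, but not on $N$, $u$ or the constraints. Until the end of the proof of Theorem \ref{t1} we assume \eqref{hyp}, and $\PP$, $\E$, $\|\cdot\|_p$ refer to $P_N^a$. Note that $m^2\le N^{1-\delta}$. We write $r_n(t;F)$ for $r_n^a(t)$ with a function $F$, or the indicator of an event $F$, inserted in the integral \eqref{corr}.

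Let $V_*(x)=V(x)-2\int\log|x-y|\,d\mu(y)-\mathrm{const}$, with the constant for which $V_*\ge0$ and $V_*=0$ on the support of $\mu$. Clearly $|x|+|V'(x)|\le C(1+V_*(x))$.

\begin{lemma}\label{energy}
We have $\min H=N^2I(\mu)+O(N\log N)$. Moreover, let $\nu=\sum_i\delta_{\lambda_i}-N\mu$ and $g_i=\min(N^{-1},\min_{k\ne i}|\lambda_i-\lambda_k|)$. Then
\[
\int_0^\infty e^{-k/N}|\hat\nu(k)|^2\frac{dk}k+N\sum_iV_*(\lambda_i)+\sum_i\log\frac1{Ng_i}\le\En(\lambda)+CN\log N .
\]
\end{lemma}
\begin{proof}
Write $-\log|x|=g(x)+g^\sharp(x)$, where $g(x)=-\frac12\log(x^2+N^{-2})$. Then $g^\sharp(x)\ge\max(0,-\log(N|x|))$ and $\int g^\sharp=\pi/N$. As $\rho$ is bounded, $g^\sharp*\mu=O(1/N)$. Expanding $\sum_{i,k}g(\lambda_i-\lambda_k)$ around $N\mu$ gives
\begin{align*}
H={}&N^2I(\mu)+\iint g(x-y)\,d\nu\,d\nu+N\sum_iV_*(\lambda_i)\\
&+\sum_{i\ne k}g^\sharp(\lambda_i-\lambda_k)+O(N\log N).
\end{align*}
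Since $g(x)-g(0)=\int_0^\infty e^{-k/N}(\cos kx-1)\,dk/k$ and $\nu(\R)=0$, the double integral equals the integral in the statement. Finally, the mean of $H$ over independent points with law $\mu$ is $N^2I(\mu)+O(N)$, which bounds $\min H$ from above.
\end{proof}

Set $E_1=(N+\En(\gamma))\log N$ and $E_2=E_1\log N$.

\begin{lemma}\label{rare}
We have $0<Z<\infty$, $\PP(\En>E_2)\le e^{-N}$, and $r_n(t;\En>E_2)\le e^{-N}$ for all $t$.
\end{lemma}
\begin{proof}
Let $p=(p_1,\dots,p_m)$ be the power sums of the $\lambda_i$. After a linear change of the $q_j$ we have $T=\mathsf Mp$, where $\mathsf M$ has orthonormal rows. Thus $\delta_0(\mathsf Mp-b)\,dp$ is the Lebesgue measure on an affine subspace.

{\em Upper bound.} Fix the first $n\ge0$ coordinates, and let $\lambda'$ consist of the other $N'=N-n$. By Lemma \ref{energy}, $\sum|\lambda_i|\le C(N+\En/N)$. Also $2\log|\Delta(\lambda)|=N\sum V(\lambda_i)-H\ge-CN^2-\En$. Hence
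\[
\log|\Delta(\lambda')|\ge\log|\Delta(\lambda)|-N\sum|\lambda_i|\ge-C(N^2+\En).
\]
The mean of $\log|\Delta(\lambda_S)|$ over the $m$-element subsets $S$ of the free coordinates is $\frac{m(m-1)}{N'(N'-1)}\log|\Delta(\lambda')|$, which is at least $-C(N+\En/N)$. Consequently
\[
e^{-\beta\En/2}\le e^{CN-\beta\En/4}\,e^{-\|\lambda'\|_1}\sum_S|\Delta(\lambda_S)| .
\]
On each of the $m!$ ordered chambers of $\R^m$ the map $y\mapsto p(y)$ is injective with Jacobian $m!\,|\Delta(y)|$. Moreover $\|p(y)\|_\infty\le(1+\|y\|_1)^m$. So for every $b$
\begin{align*}
\int|\Delta(y)|e^{-\|y\|_1}\delta_0(\mathsf Mp(y)-b)\,dy
&\le\int e^{1-\|p\|_\infty^{1/m}}\delta_0(\mathsf Mp-b)\,dp\\
&\le\sum_{r\ge1}e^{2-r}(2\sqrt m\,r^m)^m\le e^{CN\log N}.
\end{align*}
There are at most $N^m$ sets $S$, and the remaining coordinates contribute at most $2^N$. Thus for every $E\ge0$
\begin{equation}\label{upper}
\int_{\En\ge E}e^{-\beta\En/2}\delta_0(T-a)\,d\lambda'\le e^{CN\log N-\beta E/4}.
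\end{equation}

{\em Lower bound.} Let $g_i$ be the numbers of Lemma \ref{energy} for $\gamma$, and let $B=\prod_i[-g_iN^{-4},g_iN^{-4}]$. By that lemma, $|\gamma_i|\le N$, $\sum V_*(\gamma_i)\le N$, $\operatorname{vol}B\ge e^{-CE_1}$, and at least $N/2$ of the $g_i$ exceed $e^{-CE_1/N}$. For $c\in B$ define $\lambda=\lambda(c)$ by
\begin{equation}\label{param}
\prod_i\frac{z-\lambda_i}{z-\gamma_i}=1+\sum_i\frac{c_i}{z-\gamma_i}.
\end{equation}
By Rouch\'e's theorem each disc $|z-\gamma_i|<g_iN^{-2}$ contains exactly one zero $\lambda_i$, which is therefore real. It follows that $\Delta(\lambda)/\Delta(\gamma)=e^{O(1)}$ and $H(\lambda)=H(\gamma)+O(1)$. The map $c\mapsto\lambda$ is injective. It satisfies $|\Delta(\lambda)|\,d\lambda=|\Delta(\gamma)|\,dc$, since both sides are the Lebesgue measure on the coefficients of $\prod(z-\lambda_i)$.

Put $(\mathsf Lc)_k=\sum_ic_i\gamma_i^{k-1}$ for $1\le k\le m$. By \eqref{param} these are the coefficients of $z^{-k}$ in $\exp\bigl(-\sum_k(p_k(\lambda)-p_k(\gamma))z^{-k}/k\bigr)$. Hence $\mathsf Lc=\Psi(p(\lambda)-p(\gamma))$, where $\Psi$ is a triangular polynomial bijection of $\R^m$ with Jacobian $\pm1/m!$. Comparison with the coefficients of $(1-1/z)^{-r}$ shows that $\Psi$ maps $[-r,r]^m$ into itself for $r\le1$. Let $f$ be the density of the image under $\mathsf L$ of the Lebesgue measure on $B$. Then
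\[
Z\ge\frac{e^{-\beta\En(\gamma)/2-C}}{m!}\int f(\Psi(p))\,\delta_0(\mathsf Mp)\,dp .
\]
The function $f$ is even and log-concave, so
\[
f(0)=\max f\ge\operatorname{vol}B/\operatorname{vol}(\mathsf LB)\ge e^{-CE_1}(2N^m)^{-m}.
\]
For $c\in B/2$ we have $c+(B/2\cap\ker\mathsf L)\subset B$, whence $f\ge2^{-N}f(0)$ on $\mathsf L(B/2)$. Choose $m$ points $\gamma_i$ with $g_i\ge e^{-CE_1/N}$. Their Lagrange polynomials have coefficients bounded by $e^{CmE_1/N}$. Therefore $\mathsf L(B/2)\supset[-r,r]^m$ with $r=e^{-CmE_1/N}$. The section of this cube by $\ker\mathsf M$ has volume at least $(r/\sqrt m)^m$. As $m^2\le N$, we obtain $Z\ge e^{-CE_1}$. Together with \eqref{upper} this proves the lemma.
\end{proof}

Now set
\[
\ell=N^{1-\delta/4}/m\ge\sqrt N,\qquad\e_0=N^{-\delta/4}\log^2N .
\]
The letter $\e$ denotes $\e_0$ times a power of $\log N$, which may increase from line to line. Define
\[
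\mu_N=\frac1\ell\sum_i\delta_{x_i/\ell},\qquad\mu_0=\sigma(\ell y)\,dy,\qquad h=\|\mu_N-\mu_0\|_{H^{-3}(\R)},
\]
and let $G_r=\{h\le r\e_0\}$. By Lemma \ref{energy}, frequencies up to $\ell$ contribute at most $C(\En+N\log N)/\ell^2$ to $h^2$. Higher frequencies contribute at most $C(N/\ell)^2\ell^{-5}$. In view of \eqref{hyp},
\begin{equation}\label{G1}
\{\En\le E_2\}\subset G_1,\qquad\PP(G_1^c)\le e^{-N},\qquad r_n(t;G_1^c)\le e^{-N}.
\end{equation}

Suppose that the derivatives of order at most three in each variable of a function $F(y,y')$ are bounded by $C(1+|y-y_0|)^{-1}(1+|y'-y_0|)^{-1}$ for some $y_0$. Since $\int(1+|y-y_0|)^{-1}d\mu_0\le C\log N$, we have
\begin{equation}\label{test}
\iint F\,d\mu_N\,d\mu_N=\iint F\,d\mu_0\,d\mu_0+O(\e)\quad\text{on }G_3 .
\end{equation}
The same holds for single integrals. For a finite measure $\kappa$ put
\[
\mathcal S_\kappa(\varphi)=\iint[\varphi]\,d\kappa\,d\kappa-\int\varphi(y)U'(\ell y)\,d\kappa(y).
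\]
For $\xi(x)=\ell^{-1}\varphi(x/\ell)$ the first bracket in \eqref{div} is $\mathcal S_{\mu_N}(\varphi)$. By \eqref{EL}, $\mathcal S_{\mu_0}(\varphi)=0$ if $\xi$ is smooth and supported in $[-2c_0N,2c_0N]$.

The next lemma constructs the compensating motion.

\begin{lemma}\label{comp}
For $|t|\le2\ell$ there is a vector field $W_t$ on $G_3$, smooth in $(t,x)$, with the following properties.
\begin{enumerate}
\item It neither moves nor depends on the coordinates lying in $[-3\ell,3\ell]$.
\item $W_t\sum_iq(x_i)=q'(t)$ for every polynomial $q$ of degree at most $m$.
\item $\Div W_t=O(\e)$ and $\|W_t\mu_N\|_{H^{-3}}\le C\ell^{-2}\log N$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $D=c_0N/m$, so that $\ell/D=O(\e)$, and let $y_j=(j-\frac12)D$ for $-m<j\le m$. Take a smooth probability density $\varphi$ supported in $[-1,1]$, and set
\[
\varphi_j(x)=\varphi\Bigl(\frac{x-y_j}\ell\Bigr),\qquad B_j=\frac1\ell\sum_i\varphi_j(x_i)\partial_i .
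\]
By \eqref{div} and \eqref{test}, on $G_3$ we have $\Div B_j=O(\e)$ and $\ell^{-1}\sum_i\varphi_j(x_i)=\sigma(y_j)+O(\e)$.

Let $Q(y)=\prod_j(y-y_j)$ and $Q_k(y)=Q(y)/(y-y_k)$. The $Q_k$ form a basis of the polynomials of degree less than $2m$. On the support of $\varphi_j$,
\[
\frac{Q_j(y)}{Q'(y_j)}=1+O(\e),\qquad
\frac{Q_k(y)}{Q'(y_j)}=\frac{Q_j(y)}{Q'(y_j)}\,\frac{y-y_j}{y-y_k}=O\Bigl(\frac{\e}{|j-k|}\Bigr)\quad(k\ne j).
\]
Hence the matrix
\[
\mathsf A_{kj}=\frac1{\ell\,Q'(y_j)}\sum_i\varphi_j(x_i)Q_k(x_i)
\]
differs from $\operatorname{diag}(\sigma(y_j))$ by $O(\e)$ in the $l^1$ operator norm, and its inverse is bounded in that norm. Define
\[
(d_j)=\mathsf A^{-1}(Q_k(t)),\qquad c_j=d_j/Q'(y_j),\qquad W_t=\sum_jc_jB_j .
\]
Properties (1) and (2) hold by construction. We have
\[
|Q(t)|\le|Q(0)|\le D^{2m}m!\,(m-1)!=D\min_j|Q'(y_j)| ,
\]
so $|Q_k(t)|\le C(1+|k|)^{-1}\min_j|Q'(y_j)|$ and $\sum|c_j|\le C\log N$.

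The supports of the $\varphi_j$ are disjoint. So the only nonzero column of the derivative $B_j\mathsf A$ is the $j$-th one, and its $l^1$ norm is $O(\ell^{-2})$. From $B_jd=-\mathsf A^{-1}(B_j\mathsf A)d$ we get $|B_jc_j|\le C\ell^{-2}|c_j|$. Thus $\Div W_t=\sum_j(c_j\Div B_j+B_jc_j)=O(\e)$. The last bound follows from $\|\partial_i\mu_N\|_{H^{-3}}\le C\ell^{-2}$.
\end{proof}

For $|x_i|\le2\ell$ the field $\X_i=\partial_i-W_{x_i}$ therefore satisfies
\begin{equation}\label{tangent}
\X_iT=0,\qquad|\X_ih|\le C\ell^{-2}\log N=o(\e_0).
\end{equation}
Fix a smooth even function $0\le\chi\le1$ equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Put $\chi_k=\chi(x_k/\ell)$ and
\[
s(z)=\sum_k\frac{\chi_k}{x_k-z},\qquad b(z)=U'(z)+2\sum_k\frac{1-\chi_k}{x_k-z}.
\]
For $|x_i|\le\ell/2$ we then have
\begin{equation}\label{force}
-\partial_iH=2\sum_{k\ne i}\frac{\chi_k}{x_i-x_k}-b(x_i).
\end{equation}

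\begin{lemma}\label{local}
On $G_3$ we have $b(z)=O(\e+|z|/\ell)$ for $|z|\le\ell/2$. If $|\Re z|\le\ell/4$ and $1\le\eta=\Im z\le\ell/4$, then for every $p\ge1$
\[
\|s(z)-i\pi\|_p\le C_p\bigl(\eta^{-1}+|z|/\ell+\e\bigr).
\]
\end{lemma}
\begin{proof}
Let $\zeta=z/\ell$, $\varphi(y)=\chi(y)/(y-\zeta)$ and $f(y)=(1-\chi(y))/(y-\zeta)$. Then $[\varphi+f]=-(\varphi+f)\otimes(\varphi+f)$. Therefore $\mathcal S_\kappa(\varphi)=-s_\kappa^2-b_\kappa s_\kappa-c_\kappa$, where
\begin{gather*}
s_\kappa=\int\varphi\,d\kappa,\qquad b_\kappa=U'(z)+2\int f\,d\kappa,\\
c_\kappa=\iint(f\otimes f+[f])\,d\kappa\,d\kappa+\int\chi(y)\frac{U'(\ell y)-U'(z)}{y-\zeta}\,d\kappa .
\end{gather*}
By \eqref{EL}, $b_{\mu_0}=O(\e+|\zeta|)$, and $s_{\mu_0}=i\pi+O(\e+|\zeta|)$ for $\Im\zeta>0$. As $\mathcal S_{\mu_0}(\varphi)=0$, it follows that $c_{\mu_0}=\pi^2+O(\e+|\zeta|)$. Relation \eqref{test} applies to $b_\kappa$ and $c_\kappa$ uniformly in $|\zeta|\le\frac12$. This gives the bound on $b=b_{\mu_N}$. With $Y=s(z)^2+\pi^2$ it also gives
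\[
\mathcal S_{\mu_N}(\varphi)=-Y+O(\e+|\zeta|)(1+|s(z)|)\quad\text{on }G_3 .
\]

Let $\xi(x)=\chi(x/\ell)/(x-z)$, $\X=\sum_i\xi(x_i)\X_i$ and $\tau=\eta^{-1}+|\zeta|+\e$. On $G_3$ we have $\sum|\xi'(x_i)|\le|s(z)|/\eta+C/\ell$. By \eqref{div} and Lemma \ref{comp},
\[
\Div\X=-\tfrac\beta2Y+O(\tau)(1+|s(z)|)+O(\e)\sum_i|\xi(x_i)| .
\]
The last sum is at most $C\sum_r\Im s(\Re z+ir)$, where $r$ runs over the powers of two in $[1,\ell/4]$. Further,
\[
|\X s(z)|+|\X\overline{s(z)}|\le C\sum_i\chi_i|x_i-z|^{-3}\le C|s(z)|/\eta^2 .
\]
Let $\vartheta$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For an integer $p$, apply Lemma \ref{ibp} to the field $\vartheta(h/\e_0)Y^{p-1}\overline Y^{\,p}\X$. All integrands are bounded by a power of $N$, so $G_1^c$ contributes at most $e^{-N/2}$. Let $y=\|Y\|_{2p}$, and let $M\le N$ be the maximum of $\|s(z)\|_{2p}$ over the admissible $z$. H\"older's inequality gives
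\[
y^{2p}\le C\tau(1+M)y^{2p-1}+C\eta^{-2}M^2y^{2p-2}+e^{-N/2}.
\]
Hence $y\le C\tau(1+M)$. In particular $M^2\le\pi^2+C(1+M)$, so $M\le C$ and $y\le C\tau$. Since $\Im s\ge0$, we have $|s-i\pi|\le|Y|/\pi$.
\end{proof}

\begin{corollary}\label{count}
For every interval $I\subset[-N^{\delta/8},N^{\delta/8}]$ and every $p\ge1$ we have $\|\#I-|I|\|_p\le C_p\log(2+|I|)$.
\end{corollary}
\begin{proof}
We may assume that $I=[y,y']$ has length $R\ge2$. Move the path of integration in $\int_{y+i}^{y'+i}(s(z)-i\pi)\,dz$ up to the height $R$. By Lemma \ref{local} the $L^p$ norm of the integral is $O(\log R)$. The Poisson integral of $1_I$ at height one differs from $1_I$ by at most $C\min((1+\varrho)^{-1},R\varrho^{-2})$, where $\varrho$ is the distance to $\{y,y'\}$. Therefore
\[
\Bigl|\#I-\frac1\pi\int_I\Im s(x+i)\,dx\Bigr|\le C\sum_r\bigl(\Im s(y+ir)+\Im s(y'+ir)\bigr),
\]
with $r$ running over the powers of two in $[1,R]$. Apply Lemma \ref{local} once more.
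\end{proof}

We turn to pointwise estimates. Let $\Lambda=[-2\ell,2\ell]$. For a configuration $\mathbf x$ of $k$ points in $\Lambda$, let $f_r(\mathbf x)$ be the Janossy density of the points in $\Lambda$ on the event $G_r$. That is, $f_r(\mathbf x)=r_k(\mathbf x;G_r\cap\{\#\Lambda=k\})$. On $G_3$ more than $m$ points lie outside $\Lambda$, so $f_1$ and $f_2$ are defined at every $\mathbf x$. Integrals over configurations include the sum over $k$ with the weight $1/k!$. Put
\[
\omega(\mathbf x)=\prod_{i<k}|x_i-x_k|^{\beta\chi_i\chi_k}.
\]

\begin{lemma}\label{move}
Fix $L$ and $k_0$. If $\tilde{\mathbf x}$ is obtained from $\mathbf x$ by moving at most $k_0$ points within $[-L,L]$, then, uniformly,
\[
f_1(\mathbf x)\,\omega(\tilde{\mathbf x})\le(1+o(1))\,f_2(\tilde{\mathbf x})\,\omega(\mathbf x).
\]
\end{lemma}
\begin{proof}
Move the points one after another along the flows of the fields $\pm\X_i$. The total time is at most $2Lk_0$. By \eqref{tangent}, a trajectory starting in $G_1$ stays in $G_2$, and $T$ is constant on it. The other points of $\Lambda$ are at rest. The points outside $\Lambda$ remain there and undergo a diffeomorphism. The density $e^{-\beta H/2}/\omega$ is smooth in $x_i\in[-L,L]$. By \eqref{force}, the divergence of $\X_i$ with respect to this density is $-\frac\beta2b(x_i)-\Div W_t|_{t=x_i}=O(\e)$. A change of variables in the integral defining $f_1(\mathbf x)/\omega(\mathbf x)$ gives the claim.
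\end{proof}

Put $K=1+|s(i)|$. By Lemma \ref{local} all moments of $K$ are bounded. Since $\Im s(i)=\sum\chi_k/(1+x_k^2)$, for fixed $0<L<L'$ we have
\begin{equation}\label{K}
\#[-L',L']+\sup_{|t|\le L}\Bigl|\sum_{|x_k|>L'}\frac{\chi_k}{x_k-t}\Bigr|\le C_{L,L'}K .
\end{equation}

\begin{lemma}\label{ui}
Let $F$ be an event determined by the points in $\Lambda$ and invariant under moving points within $[-A-1,A+1]$. Then for $t\in[-A,A]^n$
\[
r_n(t;F)\le C|\Delta(t)|^\beta\,\PP(F)^{1/2}+e^{-N}.
\]
\end{lemma}
\begin{proof}
Fix the configuration $\mathbf y$ of the other points in $\Lambda$, and compute $K$ from $\mathbf y$. On $[-A-1,A+1]^n$ we have $\omega(t,\mathbf y)=\mathrm{const}\,|\Delta(t)|^\beta\prod_j\phi(t_j)$. By \eqref{K}, $\phi=|P|^\beta e^{g}$, where $P$ is a polynomial of degree at most $CK$ and $|g'|\le CK$. Let $t_0$ maximize $\phi$ on $[-A,A]$. Markov's inequality for $P$ on $[t_0,t_0+1/K]$ yields a subinterval of length $cK^{-3}$ on which $\phi\ge c\phi(t_0)$. Integrating over its $n$-th power and using Lemma \ref{move}, we obtain
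\[
f_1(t,\mathbf y)\le C|\Delta(t)|^\beta K^C\int_{[-A-1,A+1]^n}f_2(t',\mathbf y)\,dt' .
\]
Integrate this over those $\mathbf y$ for which $(t,\mathbf y)\in F$. The points $t'$ change $K$ by at most $n$, and a configuration has at most $CK^n$ $n$-tuples in $[-A-1,A+1]$. Thus $r_n(t;F\cap G_1)\le C|\Delta(t)|^\beta\,\E(K^C1_F)$. The Cauchy--Schwarz inequality and \eqref{G1} finish the proof.
\end{proof}

Let $\Gamma_{L,N}$ be defined as in \eqref{Gamma} with the weight
\[
w_{L,N}(t)=\prod_{|x_k|>L}|1-t/x_k|^{\beta\chi_k}.
\]
Its density is proportional to $\omega$ as a function of the points in $[-L,L]$. Denote the value of this density by $\Gamma_{L,N}(\mathbf x)$. Let $\bar f_r$ be the integral of $f_r$ over the positions of these $k_L$ points. Integrating the inequality of Lemma \ref{move} over $\tilde{\mathbf x}$, or over $\mathbf x$, we find on $\{k_L\le k_0\}$ that
\begin{equation}\label{sand}
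f_1\le(1+o(1))\,\Gamma_{L,N}\,\bar f_2,\qquad f_2\ge(1-o(1))\,\Gamma_{L,N}\,\bar f_1 .
\end{equation}

\begin{proposition}\label{limit}
Let $u=u_N\in J$. Every subsequence has a further subsequence along which, in a suitable coupling, the configurations $\{x_k\}$ converge almost surely to a $\Sine$ configuration. Moreover, for every $L$, almost surely $k_L$ converges and $w_{L,N}\to w_L$ uniformly on $[-L,L]$.
\end{proposition}
\begin{proof}
The functions $s$ have nonnegative imaginary part in the upper half-plane, and $s(i)$ is tight. By Montel's and Skorokhod's theorems we may assume that they converge almost surely, locally uniformly, to a function $s_\infty$. The configurations then converge vaguely to the representing measure of $s_\infty$, and $s\to s_\infty$ locally uniformly off its support. The limit configuration is simple and has no fixed atoms by Lemma \ref{ui}. It has property (a) by Corollary \ref{count}.

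By (a), the limit $\tilde s(z)=\lim_R\sum_{|x_k|\le R}(x_k-z)^{-1}$ exists and $\tilde s(i\eta)\to i\pi$ as $\eta\to\infty$. The functions $s_\infty$ and $\tilde s$ have the same representing measure, so their difference is affine. Lemma \ref{local} gives $\|s_\infty(i\eta)-i\pi\|_2\le C/\eta$, so the difference is zero. Since
\[
(\log w_{L,N})'(t)=-\beta\Bigl(s(t)-\sum_{|x_k|\le L}\frac1{x_k-t}\Bigr),\qquad w_{L,N}(0)=1,
\]
we conclude that $w_{L,N}\to w_L$ uniformly. Hence $\Gamma_{L,N}\to\Gamma_L$ in total variation.

By \eqref{sand}, \eqref{G1} and the tightness of $k_L$, resampling the points in $[-L,L]$ from $\Gamma_{L,N}$ changes the law of the configuration in $\Lambda$ by $o(1)$ in total variation. So the limit law is invariant under resampling from $\Gamma_L$. This is property (b), and Theorem A applies.
\end{proof}

{\em Proof of Theorem \ref{t1}.}
It suffices to prove uniform convergence in $t$ for arbitrary sequences of points $u_N$ and of constraints, along a subsequence as in Proposition \ref{limit}. Take $L=A+1$, and let $g_N(t)$ and $g(t)$ be the $n$-point functions of $\Gamma_{L,N}$ and $\Gamma_L$. Put
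\[
\psi_{M,N}=\min\bigl(1,(M-k_L-\|\log w_{L,N}\|_\infty)_+\bigr),
\]
and define $\psi_M$ in the same way from $w_L$. Where $\psi_{M,N}>0$, the function $g_N$ is bounded by a constant depending on $M$. Multiply \eqref{sand} by $\psi_{M,N}$, place $n$ points at $t$, and integrate over the others. Using \eqref{G1} and bounded convergence we get
\[
r_n(t;\psi_{M,N})=\E\bigl(\psi_{M,N}\,g_N(t)\bigr)+o(1)=\E\bigl(\psi_M\,g(t)\bigr)+o(1)
\]
uniformly on $[-A,A]^n$. By Lemma \ref{ui},
\[
r_n(t;1-\psi_{M,N})\le C\,\PP(\psi_{M,N}<1)^{1/2}+e^{-N}.
\]
Therefore
\[
\lim_{M\to\infty}\limsup_{N\to\infty}\ \sup_t\bigl|r_n^a(t)-\E(\psi_M\,g(t))\bigr|=0 .
\]
In particular the continuous functions $\E(\psi_Mg)$ converge uniformly as $M\to\infty$. Their limit $\E g$ is, by (b), a version of $S_n^\beta$.
\qed\medskip

{\em Proof of Corollary \ref{c1}.}
We may assume $c\le\frac12$. For independent points with law $\mu$ the mean of $\En$ is $O(N\log N)$. Hence there is a configuration $\gamma^0$ in the support of $\mu$ with $\En(\gamma^0)\le CN\log N$, for which the empirical means of all $q_j$ and $q_j'q_k'$ are within $CN^{-1/2}$ of their integrals. Put $\gamma_i=\gamma_i^0+\sum_j\tau_jq_j'(\gamma^0_i)$. Near $0$, the map $\tau\mapsto T(\gamma)/N$ has bounded second derivatives. Its derivative at $0$ tends to the invertible matrix $(\int q_j'q_k'\,d\mu)$. So it takes the value $a/N$ at some $\tau=O(N^{-c})$. Then $H(\gamma)-H(\gamma^0)=O(N^2|\tau|)$, and \eqref{hyp} holds with $\delta=c/2$.
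\qed\medskip

Both negative results use the functions
\begin{equation}\label{peak}
F_k(\lambda)=\Bigl(\frac{\sin(k\arcsin y)}{ky}\Bigr)^2,\qquad y=\frac{\lambda-u}B,\qquad k\text{ odd},\quad B\ge1 .
\end{equation}
These are polynomials of degree $2k-2$. They satisfy $0\le F_k\le\min(1,(ky)^{-2})$ for $|y|\le1$, and $F_k\ge\frac12$ for $|ky|\le\frac12$.
\medskip

{\em Proof of Theorem \ref{t2}.}
Let $u$ be the midpoint of $J$, let $\upsilon$ be the uniform distribution on $[u,u+1/m]$, and put $\tau=(\log N)/m$. Take $N$ independent points with law $\mu'=(1-\tau)\mu+\tau\upsilon$. Since $V_*=0$ on the support of $\mu'$, we have $I(\mu')\le I(\mu)+C\tau^2\log m$. So the mean of $\En$ is at most $C(N+N^2\tau^2)\log N$. By the Markov and Chebyshev inequalities, some realization $\gamma$ has the required energy and at least $N\tau/2$ points in $[u,u+1/m]$.

Let $T(\lambda)=T(\gamma)$. Comparing the power sums of the largest even order $m'\le m$, we get $\max|\lambda_i|\le N^{1/m'}\max|\gamma_i|\le C$. Choose a constant $B\ge1$ with $|\lambda_i-u|\le B$ for all such $\lambda$, and let $k$ be the largest odd number not exceeding $m/2$. Then on the whole level set
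\[
\sum_iF_k(\lambda_i)=\sum_iF_k(\gamma_i)\ge\frac{N\log N}{4m}.
\]
If the one-point function is at most $MN$ on $J$, the mean of the left hand side is at most $CMN/m+CN/m^2$. Thus $M>c\log N$.
\qed\medskip

From now on $\PP$ and $\E$ refer to $P_N$. The estimates above apply to it with $d=0$, degree bound $1$, $\delta=1$, and $\gamma$ a minimizer of $H$. They hold uniformly for all centers near $u$. Cutting an interval $I\subset[-c_0N,c_0N]$ into pieces of length at most $N^{1/8}/2$ and applying Corollary \ref{count} to each of them, we get
\begin{equation}\label{disc}
\Bigl\|\#I-\int_I\sigma\Bigr\|_p\le C_p(1+|I|)^{8/9}.
\end{equation}

Let $\mathsf X_L$ and $\mathsf O_L$ be the configurations inside and outside $[-L,L]$, and let $\Sigma_L$ be the sum of the points of $\mathsf X_L$. Denote by $\Pi_A$ the law of $\Sine$ in $[-A,A]$, and by $\|\cdot\|$ the total variation norm.

\begin{lemma}\label{mix}
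For every $A$,
\[
\lim_{L\to\infty}\limsup_{N\to\infty}\E\bigl\|\Law(\mathsf X_A\mid\mathsf O_L,\Sigma_L)-\Pi_A\bigr\|=0 .
\]
\end{lemma}
\begin{proof}
First we omit $\Sigma_L$. By \eqref{force}, Lemma \ref{local} and Proposition \ref{limit}, the limit in $N$ is then the mean distance, under $\Sine$, between $\Pi_A$ and the restriction of $\Gamma_L$ to $[-A,A]$. The $\sigma$-fields generated by $(\mathsf O_L,k_L)$ decrease in $L$. Conditioning on an event of positive probability in their intersection preserves (a) and (b). So this intersection is trivial by Theorem A (tail triviality is due to \cite{AS}, and this derivation is noted in \cite{CL}). Apply the reverse martingale theorem to the density of the restriction of $\Gamma_L$ at each configuration, and then dominated convergence. This proves the assertion without $\Sigma_L$.

Let $L>2A$, let $\varphi$ be a smooth probability density supported in $(\frac12,1)$, and put $\xi(x)=L^{-1}\varphi(x/L)$ and $v=\sum\xi(x_i)\partial_i$. Lemma \ref{ibp}, applied to $(\Div v)v-\sum(\xi\xi')(x_i)\partial_i$, gives
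\[
\E(\Div v)^2=\E\Bigl(\frac\beta2\sum_{i\ne k}[\xi](x_i,x_k)^2+\sum_i\Bigl(\frac\beta2U''\xi^2+\xi'^2\Bigr)(x_i)\Bigr).
\]
We have $|[\xi](x,y)|\le C(L+|x|)^{-1}(L+|y|)^{-1}$, and $U''=O(1/N)$ on $[-L,L]$. By \eqref{disc} for unit intervals, the right hand side is at most $CL^{-2}+o(1)$.

Let $\tau$ be independent and uniform on $[0,S]$, and run the flow of $v$ for the time $\tau$. This changes $P_N$ by at most $CS/L+o(1)$, and it fixes $\mathsf X_A$ and $\mathsf O_L$. The sum $\Sigma_L$ grows with the speed $\Theta=\sum\xi(x_i)$. Here $|v\Theta|\le CL^{-2}\Theta$, and by Corollary \ref{count} $\Theta\to1$ in probability as $N\to\infty$ and then $L\to\infty$. So, given the initial configuration, the increment of $\Sigma_L$ is asymptotically uniform on $[0,S]$ in total variation. Consequently, for fixed $S$ and in the same order of limits,
\[
\|\Law(\mathsf X_A,\mathsf O_L,\Sigma_L)-\Law(\mathsf X_A,\mathsf O_L,\Sigma_L+\tau)\|\to0 .
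\]
Let $A<L_1<L$. Replacing $\Sigma_L+\tau$ by $\Sigma_L-\Sigma_{L_1}+\tau$ changes the second law by at most $2\E|\Sigma_{L_1}|/S$. The pair $(\mathsf O_L,\Sigma_L-\Sigma_{L_1}+\tau)$ is a function of $(\mathsf O_{L_1},\tau)$, so the first part of the proof applies to it. Choosing $L_1$, $S$ and $L$ large in this order, we make $\Law(\mathsf X_A,\mathsf O_L,\Sigma_L)$ arbitrarily close to a product measure with first factor $\Pi_A$. This is the assertion.
\end{proof}

Fix $\theta=0.9$ and $\alpha=0.95$, and put $e_{\pm j}=\pm(2j-j^\alpha)$ for $j\ge1$. These nodes are slightly denser near zero than at infinity, which makes their Lagrange polynomials small near zero.

\begin{lemma}\label{lagr}
Let real numbers $v_j$, $0<|j|\le m$, satisfy $|v_j-e_j|\le|j|^\theta/4$ and $|v_j-v_k|\ge(2|j|)^{-C_1}$ for $k\ne j$. Then
\[
\prod_{k\ne j}\Bigl|\frac{z-v_k}{v_j-v_k}\Bigr|\le Ce^{-c|j|^\alpha}\qquad(|z|\le\tfrac12),
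\]
where $C,c>0$ depend only on $C_1$.
\end{lemma}
\begin{proof}
Let $j>0$; the other case is symmetric. We have $\frac34|k|\le|v_k|\le2|k|$ and $1/v_k+1/v_{-k}=O(|k|^{\theta-2})$. Pairing $k$ with $-k$ gives $\prod_{k\ne j}|1-z/v_k|\le C$. It remains to bound $\prod_{k\ne j}|1-v_j/v_k|$ from below.

Compare each factor with $|1-e_j/e_k|$. For $|k-j|\le4j^\theta$ the ratio is at least $(2j)^{-C}$. For the other $|k|\le8j$ it is at least $\exp(-Cj^\theta/|k-j|-C|k|^{\theta-1})$, because $|e_k-e_j|\ge|k-j|$. For $k>8j$,
\[
(1-v_j/v_k)(1-v_j/v_{-k})=1-e_j^2/e_k^2+O(jk^{\theta-2}),
\]
and both the product and $1-e_j^2/e_k^2$ are bounded away from zero. Altogether
\[
\prod_{k\ne j}|1-v_j/v_k|\ge e^{-Cj^\theta\log(2j)}\prod_{1\le k\le m,\,k\ne j}|1-e_j^2/e_k^2| .
\]
As $e_k/k$ increases, each factor on the right is at least $|1-j^2/k^2|$. For $k\le j/2$ it is at least $(1+cj^{\alpha-1})|1-j^2/k^2|$. Finally,
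\[
\prod_{1\le k\le m,\,k\ne j}|1-j^2/k^2|\ge\prod_{k\ge1,\,k\ne j}|1-j^2/k^2|=\tfrac12 .
\]
Since $\alpha>\theta$, the lemma follows.
\end{proof}

\begin{proposition}\label{swap}
Let $T$ consist of the first $m=o(N)$ power sums, and fix $L$. Let $\tilde{\mathsf X}$ be a conditionally independent copy of $\mathsf X_L$ given $(\mathsf O_L,\Sigma_L)$. Then, with $T$ computed from the original configuration,
\[
\|\Law(\mathsf X_L,T)-\Law(\tilde{\mathsf X},T)\|\to0 .
\]
\end{proposition}
\begin{proof}
We drop the index $L$. Choose $(1+\beta)^{-1}<\kappa<\kappa'<1$. Let $\mathcal G$ be the event that for all integers $|r|\le c_0N$:
\begin{enumerate}
\item[(i)] the number of points between $0$ and $r$ differs from $|\int_0^r\sigma|$ by at most $C_0(1+|r|)^\theta$;
\item[(ii)] any two points in $[r-2,r+2]$ are at least $C_0^{-1}(1+|r|)^{-\kappa}$ apart;
\item[(iii)] for $|t-r|\le1$,
\[
\#[r-2,r+2]+\Bigl|U'(t)-\sum_{|x_k-r|>2}\frac2{t-x_k}\Bigr|\le C_0(1+|r|)^{\kappa'-\kappa}.
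\]
\end{enumerate}
A union bound shows that $\limsup_N\PP(\mathcal G^c)\to0$ as $C_0\to\infty$. For (i) we use \eqref{disc} with large $p$. For (ii) we use Lemma \ref{ui} with $n=2$ and the inequality $\kappa(1+\beta)>1$. For (iii) we use \eqref{K}, \eqref{G1} and Lemma \ref{local}, centered at $r$. Below, constants may depend on $C_0$ and $L$, but not on $N$ or on a large parameter $D$.

{\em Choice of the compensating points.} Number the points of $\mathsf O$ to the right of $L$ by $1,2,\dots$, and those to the left of $-L$ by $-1,-2,\dots$, going outwards. For $0<|j|\le m$ let $y_j$ be the point with the number $\lfloor\int_0^{De_j}\sigma\rfloor$. Since $Dm=o(N)$, on $\mathcal G$ these points exist and are distinct. By (i),
\[
y_j/D=e_j+O(D^{\theta-1}|j|^\theta).
\]
For $|j|\le D^{1/20}$ the point $y_j/D$ is therefore at distance at least $\frac12$ from the other $y_k/D$. For larger $|j|$ the distance is at least $c|j|^{-41}$ by (ii). By Lemma \ref{lagr}, the Lagrange polynomials $l_j$ of the nodes $y_j$ satisfy $|l_j(z)|\le Ce^{-c|j|^\alpha}$ for $|z|\le D/2$.

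{\em Restoring the traces.} Let $P$, $\tilde P$ and $Q$ be the monic polynomials with zeros $\mathsf X$, $\tilde{\mathsf X}$ and $\{y_j\}$. Put
\[
c_j=\frac1{2\pi i}\oint_{|z|=D/2}\Bigl(\frac P{\tilde P}-1\Bigr)l_j\,dz,\qquad
\tilde Q(z)=Q(z)\Bigl(1+\sum_j\frac{c_j}{z-y_j}\Bigr).
\]
For $0\le k<2m$ we have $\sum_jy_j^kl_j(z)=z^k$, so $\sum_jc_jy_j^k$ is the coefficient of $z^{-k-1}$ in $P/\tilde P$. Hence $\tilde P\tilde Q/(PQ)=1+O(z^{-2m-1})$ at infinity. Thus the zeros of $\tilde P\tilde Q$ and those of $PQ$ have the same first $2m$ power sums.

The configurations $\mathsf X$ and $\tilde{\mathsf X}$ have the same number of points, bounded on $\mathcal G$, and the same sum. So $P/\tilde P-1=O(D^{-2})$ on the circle, and
\[
2|c_j|\le\varrho_j:=CD^{-1}e^{-c|j|^\alpha}.
\]
By (ii), $\varrho_j$ is at most $CD^{\kappa-1}$ times the distance from $y_j$ to any other point. On the circle $|z-y_j|=\varrho_j$ we have $\sum_k|c_k|/|z-y_k|\le\frac12+CD^{\kappa-1}$. By Rouch\'e's theorem, $\tilde Q$ has exactly one zero $\tilde y_j$ inside this circle, and it is real. Let $\tilde{\mathsf O}$ be $\mathsf O$ with each $y_j$ replaced by $\tilde y_j$. Then
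\begin{equation}\label{same}
T(\tilde{\mathsf X},\tilde{\mathsf O})=T(\mathsf X,\mathsf O).
\end{equation}

{\em The cost.} Fix $\mathsf X$ and $\tilde{\mathsf X}$. The map $\mathsf O\mapsto\tilde{\mathsf O}$ preserves the numbering and translates the vector of the first $2m$ power sums of $y$ by a constant. So it is injective on $\mathcal G$, and its Jacobian is $|\Delta(y)/\Delta(\tilde y)|$. On the segment from $y$ to $\tilde y$, conditions (ii) and (iii) give
\[
|\partial H/\partial y_j|\le C(D|j|)^{\kappa'},\qquad
\Bigl|\sum_{k\ne j}\frac1{y_j-y_k}\Bigr|\le C|j|(D|j|)^{\kappa}.
\]
In the second sum the terms with $|k|>8|j|$ are taken in pairs $\pm k$, each pair being $O((|j|+|k|^\theta)/k^2)$. Multiplying by $\varrho_j$ and summing, we see that $H(\mathsf X,\cdot)$ and $\log|\Delta(y)|$ change by $O(D^{\kappa'-1})$. The conditional density of $\tilde{\mathsf X}$ changes by a factor $\exp O(\sum\varrho_j)$.

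Consequently $(\mathsf X,\tilde{\mathsf X},\mathsf O)\mapsto(\mathsf X,\tilde{\mathsf X},\tilde{\mathsf O})$ maps the restriction of the joint law to $\mathcal G$ to a measure bounded by $1+CD^{\kappa'-1}$ times the joint law. By \eqref{same},
\[
\bigl\|\Law(\tilde{\mathsf X},T(\mathsf X,\mathsf O))-\Law(\tilde{\mathsf X},T(\tilde{\mathsf X},\mathsf O))\bigr\|\le2\PP(\mathcal G^c)+CD^{\kappa'-1}.
\]
The second law equals $\Law(\mathsf X,T(\mathsf X,\mathsf O))$. Let $N$, $D$ and $C_0$ tend to infinity in this order.
\end{proof}

{\em Proof of Theorem \ref{t3}.}
Let $m=o(N)$. Given $(\mathsf O_L,\Sigma_L)$, the configuration $\tilde{\mathsf X}$ is independent of $T$. So Proposition \ref{swap} gives, for every $L>A$,
\[
\E\|\Law(\mathsf X_A\mid T)-\Pi_A\|\le\E\|\Law(\mathsf X_A\mid\mathsf O_L,\Sigma_L)-\Pi_A\|+o(1).
\]
By Lemma \ref{mix} the left hand side tends to zero. By Corollary \ref{count}, for every $M$ the expectation in \eqref{L1} is at most $M^n\,\E\|\Law(\mathsf X_A\mid T)-\Pi_A\|+C/M$. This proves \eqref{L1}.

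Conversely, assume \eqref{L1}, and suppose that $m\ge cN$ along a subsequence. There is $B\ge1$ with $\PP(\max|\lambda_i-u|>B)\to0$; see \cite[Section 4]{J}. In \eqref{peak} take $k\sim cN/3$. Then $\sum_iF_k(\lambda_i)$ is a function of $T$. In the coordinate $x$, the polynomial $F_k$ converges locally uniformly to $f(x)=(\sin(c'x)/(c'x))^2$ for some $c'>0$. It is at most $C/(1+x^2)$ where $|\lambda-u|\le B$.

Put $Y_A=\sum_{|x_i|\le A}F_k(\lambda_i)$, and let $Y_A'$ be the same sum for a conditionally independent copy of the configuration given $T$. By \eqref{disc} for unit intervals, $\limsup_N\E Y_A^4\le C$ with $C$ independent of $A$. As the two full sums coincide, we also get $\E|Y_A-Y_A'|\le C/A+o(1)$. By H\"older's inequality,
\[
2\,\E\Var(Y_A\mid T)=\E(Y_A-Y_A')^2\le CA^{-2/3}+o(1).
\]
By \eqref{L1} with $n=1,2$, the conditional variance converges in probability to the variance of $\sum_{|x_i|\le A}f(x_i)$ under $\Sine$. Letting $A\to\infty$, we find that $\sum_if(x_i)$ is almost surely constant under $\Sine$. This contradicts (b), since $\Gamma_L$ has an almost everywhere positive density and $f$ is not constant on $[-L,L]$.
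\qed

\begin{thebibliography}{99}
\bibitem{ACMV} G. Akemann, G. M. Cicuta, L. Molinari, G. Vernizzi, Compact support probability distributions in random matrix theory, Phys. Rev. E 59 (1999), 1489.
\bibitem{AV} G. Akemann, G. Vernizzi, Macroscopic and microscopic (non-)universality of compact support random matrix theory, Nucl. Phys. B 583 (2000); arXiv:hep-th/0002148.
\bibitem{As} T. Assiotis, Uniqueness for DLR equations of $\Sine$, arXiv:2609.06832.
\bibitem{AS} T. Assiotis, K. Suzuki, Sine beta is tail trivial, arXiv:2610.10849.
\bibitem{BEY} P. Bourgade, L. Erd\H os, H.-T. Yau, Universality of general $\beta$-ensembles, Duke Math. J. 163 (2014); arXiv:1104.2272.
\bibitem{BMP} P. Bourgade, K. Mody, M. Pain, Optimal local law and central limit theorem for $\beta$-ensembles, Comm. Math. Phys. 390 (2022); arXiv:2103.06841.
\bibitem{CL} S. Chabredier, T. Lebl\'e, DLR variational principle for the one-dimensional log-gas and another proof of existence of $\Sine$, arXiv:2611.19271.
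\bibitem{DKM} P. Deift, T. Kriecherbauer, K. T.-R. McLaughlin, New results on the equilibrium measure for logarithmic potentials in the presence of an external field, J. Approx. Theory 95 (1998).
\bibitem{DHLM} D. Dereudre, A. Hardy, T. Lebl\'e, M. Ma\"\i da, DLR equations and rigidity for the Sine-beta process, Comm. Pure Appl. Math. 74 (2021); arXiv:1809.03989.
\bibitem{FP} J. Fr\"ohlich, C. Pfister, On the absence of spontaneous symmetry breaking and of crystalline ordering in two-dimensional systems, Comm. Math. Phys. 81 (1981).
\bibitem{GG} F. G\"otze, M. Gordin, Limit correlation functions for fixed trace random matrix ensembles, Comm. Math. Phys. 281 (2008); arXiv:math/0610149.
\bibitem{GGL} F. G\"otze, M. Gordin, A. Levina, Limit correlation functions at zero for fixed trace random matrix ensembles, J. Math. Sci. 147 (2007).
\bibitem{GV} F. G\"otze, M. Venker, Local universality of repulsive particle systems and random matrices, Ann. Probab. 42 (2014), 2207--2242.
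\bibitem{J} K. Johansson, On fluctuations of eigenvalues of random Hermitian matrices, Duke Math. J. 91 (1998).
\bibitem{KM} A. B. J. Kuijlaars, E. Mi\~na-D\'\i az, Universality for conditional measures of the sine point process, J. Approx. Theory 243 (2019), 1--24.
\bibitem{LZ} D.-Z. Liu, D.-S. Zhou, Some universal properties for restricted trace Gaussian orthogonal, unitary and symplectic ensembles, J. Stat. Phys. 140 (2010); arXiv:0905.4932.
\bibitem{SS} E. Sandier, S. Serfaty, 1D log gases and the renormalized energy: crystallization at vanishing temperature, Probab. Theory Related Fields 162 (2015).
\bibitem{VV} B. Valk\'o, B. Vir\'ag, Continuum limits of random matrices and the Brownian carousel, Invent. Math. 177 (2009).
\bibitem{ZLQ} D.-S. Zhou, D.-Z. Liu, T. Qian, Fixed trace $\beta$-Hermite ensembles: asymptotic eigenvalue density and the edge of the density, J. Math. Phys. 51 (2010); arXiv:0905.4255.
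\end{thebibliography}
\end{document}
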